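\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\sphere}{\overline{\mathbb{C}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\Wh}{W_{\mathrm{harm}}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the jump decomposition]{Harmonic reflection and the jump decomposition on quasicircles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schippers and Staubach proved that on a quasicircle, the boundary values of a harmonic function of finite Dirichlet energy split uniquely and boundedly into the boundary values of two holomorphic functions of finite energy, one on each side of the curve.

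We give a short proof of this theorem, including the reflection theorem on which it rests. By Poincar\'e's inequality, a Sobolev function on the sphere which is harmonic off the curve has the same boundary behaviour from the two sides at every point. The rest follows from Dirichlet's principle and a single $\dbar$-equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following Riemann-Hilbert problem.

\begin{Problem}\label{pr:jump}
Let $h$ be a function on a Jordan curve $\Gamma\subset\mathbb{C}$. Express $h$ as the sum of the boundary values of a function holomorphic inside $\Gamma$ and a function holomorphic outside $\Gamma$ which vanishes at $\infty$.
\end{Problem}

For smooth curves and data, the Cauchy integral gives the solution, by the formula of Y.~Sokhotski and J.~Plemelj. E.~Schippers and W.~Staubach \cite{SS} solved Problem~\ref{pr:jump} on an arbitrary quasicircle. Their data are the boundary values, in the sense of H.~Osborn \cite{Osborn}, of harmonic functions of finite Dirichlet energy. Their main theorem says that the map from the data to the pair of holomorphic functions is a bounded isomorphism, so that the problem is well-posed (Theorems \ref{th:main} and \ref{th:RH} below).

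The difficulty is to compare the two sides of the curve. A quasicircle need not be rectifiable, and its two harmonic measures can be mutually singular. In \cite{SS} the sides are compared through the welding homeomorphism, using the theorem of S.~Nag and D.~Sullivan \cite{NS} on composition operators and the invariance of sets of capacity zero under quasisymmetries. Surjectivity then comes from a two-sided limiting Cauchy integral and polynomial approximation, and injectivity from Faber polynomials. The later account \cite{survey} also relies on composition operators, null sets and polynomial approximation. T.~Liu and Y.~Shen \cite{LS} treat the problem in the critical Besov spaces; according to the summary in \cite[Section 2]{LSY}, they too compare the sides by welding. The shortest earlier treatment known to us is that of H.~Wei and M.~Zinsmeister \cite[Section 2]{WZ1}. They take the comparison of the sides from \cite{SS}, decompose smooth data by an area integral, indicate an approximation argument for general data, and quote \cite{LS} for uniqueness.

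Our approach is to work with Sobolev functions on the whole sphere which are harmonic off $\Gamma$. We show that such a function has an Osborn limit at a point $q\in\Gamma$ exactly when its means over small disks centred at $q$ converge (Theorem~\ref{th:two_sides}). This condition does not refer to a side. Hence the inner and outer boundary values agree, and the two exceptional sets are the same set. Dirichlet's principle shows that every harmonic function of finite energy on one side extends to such a function $H$. Problem~\ref{pr:jump} then becomes the equation $\dbar U=\chi\,\dbar H$ on the sphere, where $\chi$ is the characteristic function of the inside, and this has exactly one solution vanishing at $\infty$. The proof uses no welding, no distortion theorem for capacity, no approximation of the data and no Faber polynomials. It takes no result from the papers above.

The main theorem needs only Lemmas \ref{le:rays}, \ref{le:extension} and \ref{le:split} and Theorems \ref{th:two_sides} and \ref{th:reflection}. For completeness we also prove the two other principal results of \cite{SS}: bounded reflection characterizes quasicircles (Theorem~\ref{th:converse}), and the solution is a limiting Cauchy integral from either side (Theorem~\ref{th:contour}).

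We end with the origins of the ingredients. Area integrals have long been used for jump problems on rough curves; see B.~Kats \cite{Kats} and K.~Astala \cite{Astala}. The one used here is that of \cite{SS}. Comparing energies by quasiconformal reflection and Dirichlet's principle goes back to L.~Ahlfors \cite{Ahlfors}, and the Sobolev extension property of quasidisks is due to V.~Gol'dshtein, T.~Latfullin and S.~Vodop'yanov \cite{GLV}; see also P.~Jones \cite{Jones}. Traces defined by means over disks were developed by A.~Jonsson and H.~Wallin \cite{JW}. On chord-arc curves they are used by F.~Viklund and Y.~Wang \cite{VW}, and are identified with non-tangential limits in the appendix of \cite{WZ2}. What we add is the observation that, for finite energy, this identification holds at every point of every quasicircle, and that it can replace the machinery described above.

\section{Boundary values and reflection}

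\subsection{Notation and classical facts}

Let $\disk^+$ be the unit disk, $\mathbb{S}^1$ its boundary, and $\disk^-$ its exterior in the sphere $\sphere$. The disk with centre $z$ and radius $r$ is $B(z,r)$. The complementary components of a Jordan curve $\Gamma$ are $\Omega^\pm$, with $\infty\in\Omega^-$ if $\Gamma\subset\mathbb{C}$. Constants $C$ may change from line to line, but never depend on the function being estimated. For an open set $\Omega$ and $p\in\Omega$ put
\[
 \|F\|_\Omega^2=\iint_\Omega\left(|\partial F|^2+|\dbar F|^2\right)dA,
 \qquad \|F\|_{\Omega,p}^2=|F(p)|^2+\|F\|_\Omega^2,
 \qquad \|F\|=\|F\|_{\mathbb{C}}.
\]
The energy $\|F\|_\Omega^2$ is invariant under conformal and anticonformal changes of variable. We write $\Dh(\Omega)$ and $\mathcal{D}(\Omega)$ for the complex harmonic and the holomorphic functions of finite energy on $\Omega$, and $\mathcal{D}_*(\Omega^-)=\{u\in\mathcal{D}(\Omega^-):u(\infty)=0\}$.

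Let $W$ be the Sobolev space of the sphere. It consists of those $F$ for which both $F(z)$ and $F(1/z)$ are in $W^{1,2}_{\mathrm{loc}}(\mathbb{C})$. Besides Weyl's lemma, the proof of the main theorem uses the following textbook facts.

\begin{itemize}
\item[(P)] \emph{Poincar\'e's inequality.} If $m$ is the mean of $F\in W$ over a disk $B$ of radius $r$, then $\iint_B|F-m|^2\,dA\le Cr^2\|F\|_B^2$ with $C$ absolute. Similarly $\|F-m\|_{L^2(\sphere)}\le C\|F\|$, where the mean and the norm are taken with respect to spherical area. In particular, $W$ modulo constants is a Hilbert space with norm $\|\cdot\|$.

\item[(Q1)] A quasicircle is the image of $\mathbb{S}^1$ under a quasiconformal map of $\sphere$. A conformal map $f$ of $\disk^+$ onto either of its sides extends to a quasiconformal map of $\sphere$. (Take a quasiconformal map $\Phi$ of $\sphere$ with $\Phi(\disk^+)=f(\disk^+)$, and extend $\Phi^{-1}\circ f$ by reflection in $\mathbb{S}^1$.)

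\item[(Q2)] For a quasiconformal map $\Psi$ of $\mathbb{C}$ there is an $M$ such that $|a-b|\le|a-c|$ implies $|\Psi(a)-\Psi(b)|\le M|\Psi(a)-\Psi(c)|$.

\item[(Q3)] A quasiconformal map $\Phi$ of $\sphere$ preserves sets of area zero, so quasicircles have area zero. If $k\ge1$ is its maximal dilatation and $U\in W$, then $U\circ\Phi\in W$ and $\|U\circ\Phi\|^2\le k\|U\|^2$. (For smooth $U$ this is the chain rule and a change of variables, and smooth functions are dense in $W$.)

\item[(B)] \emph{Beurling's theorem.} A function in $\Dh(\disk^+)$ has finite radial limits outside a subset of $\mathbb{S}^1$ of outer logarithmic capacity zero. It is the Poisson integral of these limits.

\item[(C)] If $\varphi\in L^2(\mathbb{C})$ has compact support, then its Cauchy transform
\[
 \mathcal{C}\varphi(z)=\frac1\pi\iint_{\mathbb{C}}\frac{\varphi(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is in $W$, with $\dbar\,\mathcal{C}\varphi=\varphi$ and $\|\partial\,\mathcal{C}\varphi\|_{L^2}=\|\varphi\|_{L^2}$. It is holomorphic off the support of $\varphi$, vanishes at $\infty$, and is continuous on any open set where $\varphi$ is locally bounded.
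\end{itemize}

See \cite[Chapters 3 and 4]{AIM} for quasiconformal maps and the Cauchy transform, and \cite[Chapter 3]{primer} for (B).

\subsection{Boundary values in the sense of Osborn}

Let $\Omega$ be one side of a Jordan curve $\Gamma$, let $p\in\Omega$, and let $f:\disk^+\to\Omega$ be conformal with $f(0)=p$. By Carath\'eodory's theorem, $f$ extends to a homeomorphism of the closures. The \emph{ray} $\gamma_{p,q}$ from $p$ to $q=f(\zeta)\in\Gamma$ is the curve $f(t\zeta)$, $0\le t<1$. The \emph{boundary value} at $q$ of a function on $\Omega$ is its limit along $\gamma_{p,q}$, if this exists and is finite.

Call $N\subset\Gamma$ \emph{null for} $\Omega$ if $f^{-1}(N)$ has outer capacity zero. Finite unions of such sets are null, and they have harmonic measure zero with respect to $\Omega$. By (B), an element of $\Dh(\Omega)$ has boundary values outside a set which is null for $\Omega$. It vanishes identically if these values are zero almost everywhere for the harmonic measure of $\Omega$.

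From now on, except in Theorem~\ref{th:converse}, $\Gamma$ is a quasicircle not containing $\infty$. We first recall why the rays approach $\Gamma$ non-tangentially.

\begin{lemma}\label{le:rays}
Let $p\in\sphere\setminus\Gamma$ and $q\in\Gamma$. There is an $M$ such that $|z-q|\le M\dist(z,\Gamma)$ for all $z\in\gamma_{p,q}$ sufficiently close to $q$.
\end{lemma}

\begin{proof}
Extend $f$ by (Q1), and write $f=T\circ\Psi$, where $T$ is a M\"obius map and $\Psi(\infty)=\infty$. Let $q=f(\zeta)$. No point of $\mathbb{S}^1$ is closer to $t\zeta$ than $\zeta$ is, so (Q2) gives
\[
 |\Psi(t\zeta)-\Psi(\zeta)|\le M|\Psi(t\zeta)-\Psi(\xi)|\qquad\text{for all }\xi\in\mathbb{S}^1 .
\]
Since $\infty\notin\Gamma$, the map $T$ has no pole on the compact set $\Psi(\mathbb{S}^1)\subset\mathbb{C}$, and so is bi-Lipschitz on a neighbourhood of it. Thus for $t$ near $1$ the same inequality holds for $f$, with a larger $M$. Now take the infimum over $\xi$.
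\end{proof}

\begin{definition}
$\Wh$ is the space of those $F\in W$ which are harmonic on $\Omega^+\cup\Omega^-$.
\end{definition}

The next theorem is the key step.

\begin{theorem}\label{th:two_sides}
Let $F\in\Wh$, let $q$ be any point of $\Gamma$, and let $m(r)$ be the mean of $F$ over $B(q,r)$. If one of the following exists, then all three exist and are equal: the boundary value of $F|_{\Omega^+}$ at $q$, the boundary value of $F|_{\Omega^-}$ at $q$, and the finite limit $\lim_{r\searrow0}m(r)$.
\end{theorem}

\begin{proof}
Let $z$ tend to $q$ along a ray on either side, and put $d=\dist(z,\Gamma)$ and $r=2|z-q|$. Then $F$ is harmonic on $B(z,d)\subset B(q,r)$, and eventually $r\le2Md$ by Lemma~\ref{le:rays}. The mean value property, the Cauchy-Schwarz inequality and (P) give
\[
 |F(z)-m(r)|^2\le\frac{1}{\pi d^2}\iint_{B(q,r)}|F-m(r)|^2\,dA\le CM^2\,\|F\|^2_{B(q,r)}.
\]
The right side tends to $0$ with $r$, because $F$ has finite energy. On every final segment of the ray, $r$ takes all sufficiently small positive values, by continuity. Hence $F(z)$ converges along the ray if and only if $m(r)$ converges, and the limits are equal.
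\end{proof}

So each $F\in\Wh$ has a single boundary function $bF$, which depends neither on the side nor on the base point. Applying (B) on each side in turn, we obtain two consequences.
\begin{itemize}
\item[(b1)] The set where $bF$ is undefined is null for both $\Omega^+$ and $\Omega^-$.
\item[(b2)] If $bF=0$ almost everywhere for the harmonic measure of one side, then $F=0$.
\end{itemize}
For (b2), note that $F$ vanishes on that side. Hence $bF=0$ at every point of $\Gamma$, and so $F$ vanishes on the other side too. Finally, $\Gamma$ has area zero.

\subsection{Reflection in quasicircles}

\begin{lemma}\label{le:extension}
Let $\Omega$ be either side of $\Gamma$. Every $u\in\Dh(\Omega)$ is the restriction of some $F\in\Wh$ with $\|F\|\le C\|u\|_\Omega$.
\end{lemma}

\begin{proof}
Let $f:\disk^+\to\Omega$ be conformal, and extend it by (Q1). The function $U=u\circ f$ is in $W^{1,2}(\disk^+)$. Its extension by even reflection, $U(w)=U(1/\bar w)$, is in $W$ and has energy $2\|u\|_\Omega^2$. By (Q3), $F_0=U\circ f^{-1}$ is in $W$ and $\|F_0\|^2\le2k\|u\|_\Omega^2$. Clearly $F_0=u$ on $\Omega$.

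The functions $F\in W$ with $\nabla F=\nabla u$ almost everywhere on $\Omega$ therefore form a non-empty closed affine subspace of the Hilbert space $W/\mathbb{C}$. Let $F$ be its element of least norm, with the constant chosen so that $F=u$ on $\Omega$. Then $\|F\|\le\|F_0\|$. By minimality, $F$ is orthogonal to every smooth function with compact support in the other side of $\Gamma$. Thus it is harmonic there, by Weyl's lemma.
\end{proof}

\begin{theorem}\label{th:reflection}
Let $\Omega$ be either side of $\Gamma$. Restriction to $\Omega$ is a linear bijection of $\Wh$ onto $\Dh(\Omega)$. For fixed $p,p'\in\sphere\setminus\Gamma$ and all $F\in\Wh$,
\begin{equation}\label{eq:bounds}
 \|F\|\le C\|F\|_\Omega\qquad\text{and}\qquad|F(p)-F(p')|\le C\|F\|.
\end{equation}
\end{theorem}

\begin{proof}
Restriction is injective by (b2). Lemma~\ref{le:extension} then gives surjectivity and the first inequality. Let $m$ be the spherical mean of $F$. The mean value property on a small coordinate disk about $p$, together with (P), gives $|F(p)-m|\le C\|F-m\|_{L^2(\sphere)}\le C\|F\|$. The same holds at $p'$, and the second inequality follows.
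\end{proof}

The map $F|_{\Omega^+}\mapsto F|_{\Omega^-}$ is the harmonic reflection of \cite{SS}. It preserves boundary values by Theorem~\ref{th:two_sides}. By \eqref{eq:bounds}, it and its inverse are bounded, both for the semi-norms and for the pointed norms. In particular, $\Dh(\Omega^+)$ and $\Dh(\Omega^-)$ have the same set of boundary functions, so the following definition agrees with that of \cite{SS}.

\begin{definition}
The \emph{Douglas-Osborn space} is $\mathcal{H}(\Gamma)=\{bH:H\in\Wh\}$. For $h\in\mathcal{H}(\Gamma)$ we write $H$ for the unique element of $\Wh$ with $bH=h$, and $h_{\Omega^\pm}=H|_{\Omega^\pm}$. For $p\in\Omega^+$ we set
\[
 \|h\|_{\mathcal{H}(\Gamma)}=\|H\|_{\Omega^+},\qquad\|h\|_{\mathcal{H}_p(\Gamma)}=\|H\|_{\Omega^+,p}.
\]
Functions are identified if they agree outside a set which is null for both sides.
\end{definition}

We close the section with the converse of the reflection theorem, which is not used later. The argument is the classical test for quasisymmetry, in the spirit of \cite{BA,NS}. Since the reflection is M\"obius invariant, the resulting characterization covers all Jordan curves in $\sphere$, and the two sides may be interchanged.

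\begin{theorem}[\cite{SS}]\label{th:converse}
Let $\Gamma$ be a Jordan curve in $\sphere$. Suppose that for each $u\in\Dh(\Omega^+)$ which is continuous up to $\Gamma$ there is a $v\in\Dh(\Omega^-)$, with $\|v\|_{\Omega^-}\le C\|u\|_{\Omega^+}$, whose boundary values equal $u$ almost everywhere for the harmonic measure of $\Omega^-$. Then $\Gamma$ is a quasicircle.
\end{theorem}

\begin{proof}
We may assume that $\infty\in\Gamma$. Let $f$ and $g$ map the upper and lower half-planes conformally onto $\Omega^+$ and $\Omega^-$, fixing $\infty$. Then $\phi=g^{-1}\circ f$ is an increasing homeomorphism of $\mathbb{R}$. By Douglas' formula, the Poisson integral of $\psi\in C_c(\mathbb{R})$ in either half-plane has energy equal to a fixed multiple of
\[
 E(\psi)=\int_{\mathbb{R}}\int_{\mathbb{R}}\frac{|\psi(s)-\psi(y)|^2}{(s-y)^2}\,ds\,dy.
\]
So the hypothesis and (B) give $E(\psi\circ\phi^{-1})\le CE(\psi)$ for $\psi\in C_c^\infty(\mathbb{R})$.

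Fix a smooth $\psi_0$ supported in $[-2,1]$ and equal to $1$ on $[-1,0]$. For $x\in\mathbb{R}$ and $t>0$ put $\psi(s)=\psi_0((s-x)/t)$, so that $E(\psi)=E(\psi_0)$. The function $\psi\circ\phi^{-1}$ equals $1$ on $[\phi(x-t),\phi(x)]$ and $0$ on $[\phi(x+t),\infty)$. Hence
\[
 CE(\psi_0)\ge\int_{\phi(x-t)}^{\phi(x)}\int_{\phi(x+t)}^\infty\frac{ds\,dy}{(s-y)^2}
 =\log\left(1+\frac{\phi(x)-\phi(x-t)}{\phi(x+t)-\phi(x)}\right).
\]
The choice $\psi(s)=\psi_0((x-s)/t)$ bounds the reciprocal ratio in the same way. Thus $\phi$ is quasisymmetric, and by the Beurling-Ahlfors theorem \cite{BA} it extends to a quasiconformal self-map $\Phi$ of the lower half-plane. The map equal to $f$ on the closed upper half-plane and to $g\circ\Phi$ on the lower one is a homeomorphism of $\sphere$. It is quasiconformal off a line, hence quasiconformal, and it takes $\mathbb{R}\cup\{\infty\}$ onto $\Gamma$.
\end{proof}

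\section{The jump decomposition and the Riemann-Hilbert problem}

\subsection{The Cauchy-type operator}

Let $\chi$ be the characteristic function of $\Omega^+$. The following operators are those of \cite{SS}.

\begin{definition}
For $h\in\mathcal{H}(\Gamma)$ and $z\in\sphere\setminus\Gamma$, let
\begin{equation}\label{eq:J}
 J(\Gamma)h(z)=\chi(z)H(z)+\frac1\pi\iint_{\Omega^+}\frac{\dbar H(\zeta)}{\zeta-z}\,dA(\zeta)
 =\chi(z)H(z)-\mathcal{C}(\chi\,\dbar H)(z),
\end{equation}
and let $P(\Omega^\pm)h=\pm J(\Gamma)h|_{\Omega^\pm}$.
\end{definition}

The next theorem explains why $J(\Gamma)$ deserves to be called a Cauchy integral. It is not needed for the main result.

\begin{theorem}[\cite{SS}]\label{th:contour}
Let $f:\disk^+\to\Omega^+$ and $g:\disk^-\to\Omega^-$ be conformal, and let $\gamma_r$ be the positively oriented circle $|w|=r$. For $h\in\mathcal{H}(\Gamma)$ and $z\in\sphere\setminus\Gamma$,
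\[
 J(\Gamma)h(z)=\lim_{r\nearrow1}\frac1{2\pi i}\int_{f(\gamma_r)}\frac{h_{\Omega^+}(\zeta)}{\zeta-z}\,d\zeta
 =\lim_{r\nearrow1}\frac1{2\pi i}\int_{g(\gamma_{1/r})}\frac{h_{\Omega^-}(\zeta)}{\zeta-z}\,d\zeta.
\]
\end{theorem}

\begin{proof}
All terms vanish at $z=\infty$, so let $z$ be finite. The first equality is the limit of the Cauchy-Pompeiu formula on $f(\{|w|<r\})$. For $r$ near $1$, the closed region $A_r$ between the two contours contains neither $z$ nor $\infty$. The function $H(\zeta)/(\zeta-z)$ is of class $W^{1,2}$ near $A_r$ and smooth near $\partial A_r$, so Stokes' theorem applies to it, by mollification. The outer integral minus the inner one, with the factors $1/2\pi i$, is therefore $\frac1\pi\iint_{A_r}\dbar H(\zeta)(\zeta-z)^{-1}\,dA$. This tends to $0$, since $A_r$ decreases to the set $\Gamma$ of area zero.
\end{proof}

\subsection{The decomposition and well-posedness}

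We first carry out the decomposition on the sphere.

\begin{lemma}\label{le:split}
Every $H\in\Wh$ has exactly one decomposition $H=U_++U_-$ in which $U_\pm\in\Wh$, $U_\pm$ is holomorphic on $\Omega^\pm$, and $U_-(\infty)=0$. It is given by $U_-=\mathcal{C}(\chi\,\dbar H)$.
\end{lemma}

\begin{proof}
Put $U_-=\mathcal{C}(\chi\,\dbar H)$ and $U_+=H-U_-$. By (C), both are in $W$ and continuous off $\Gamma$, and $U_-$ is holomorphic on $\Omega^-$ and vanishes at $\infty$. On $\Omega^+$ we have $\dbar U_+=0$, so $U_+$ is holomorphic there by Weyl's lemma. Since $H$ is harmonic on both sides, so are $U_+$ and $U_-$.

For uniqueness, suppose that $U_++U_-=0$. Then $U_-$ is holomorphic on both sides. As $\Gamma$ has area zero, $\dbar U_-=0$ almost everywhere. Since $U_-\in W$, Weyl's lemma shows that it is holomorphic on $\sphere$. It is therefore constant, and equal to $U_-(\infty)=0$.
\end{proof}

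We can now prove the main theorem.

\begin{theorem}[Schippers and Staubach \cite{SS}]\label{th:main}
Let $\Gamma$ be a quasicircle not containing $\infty$, and let $p\in\Omega^+$. The map
\begin{align*}
 K:\mathcal{H}(\Gamma)&\to\mathcal{D}(\Omega^+)\oplus\mathcal{D}_*(\Omega^-)\\
 h&\mapsto\left(P(\Omega^+)h,\,P(\Omega^-)h\right)
\end{align*}
is a linear bijection. Both $K$ and $K^{-1}$ are bounded with respect to the norms $\|h\|_{\mathcal{H}_p(\Gamma)}$ and $\|u_+\|_{\Omega^+,p}+\|u_-\|_{\Omega^-}$, and also with respect to the semi-norms obtained by omitting $p$.
\end{theorem}

\begin{proof}
Let $h=bH$, and write $H=U_++U_-$ as in Lemma~\ref{le:split}. By \eqref{eq:J}, $P(\Omega^\pm)h$ is the function $u_\pm=U_\pm|_{\Omega^\pm}$. So $K$ is the composition
\[
 h\longmapsto H\longmapsto(U_+,U_-)\longmapsto(u_+,u_-).
\]
The first map is a bijection onto $\Wh$. By Lemma~\ref{le:split}, the second is a bijection onto the set of all pairs in $\Wh$ with $U_\pm$ holomorphic on $\Omega^\pm$ and $U_-(\infty)=0$. By Theorem~\ref{th:reflection}, the third is a bijection of this set onto $\mathcal{D}(\Omega^+)\oplus\mathcal{D}_*(\Omega^-)$. All three are linear.

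By (C) we have
\[
 \|u_-\|_{\Omega^-}\le\|U_-\|=\sqrt2\,\|\chi\,\dbar H\|_{L^2}\le\sqrt2\,\|H\|_{\Omega^+},
\]
and by \eqref{eq:bounds} with $p'=\infty$ we have
\[
 \|H-u_+\|_{\Omega^+,p}=\|U_-\|_{\Omega^+,p}\le C\|U_-\|\le C\|u_-\|_{\Omega^-}.
\]
All the asserted bounds follow from these two estimates and the triangle inequality.
\end{proof}

Finally, Problem~\ref{pr:jump} is well-posed.

\begin{theorem}[Schippers and Staubach \cite{SS}]\label{th:RH}
Let $\Gamma$ be a quasicircle not containing $\infty$, and let $h\in\mathcal{H}(\Gamma)$. The functions $u_+=P(\Omega^+)h\in\mathcal{D}(\Omega^+)$ and $u_-=P(\Omega^-)h\in\mathcal{D}_*(\Omega^-)$ depend continuously on $h$. Their boundary values $h_\pm$ exist and satisfy
\begin{equation}\label{eq:jump}
 h_++h_-=h
\end{equation}
outside a set which is null for both $\Omega^+$ and $\Omega^-$, and so has harmonic measure zero from both sides. No other pair in $\mathcal{D}(\Omega^+)\oplus\mathcal{D}_*(\Omega^-)$ satisfies \eqref{eq:jump}, even almost everywhere for just one of the two harmonic measures.
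\end{theorem}

\begin{proof}
Continuity is part of Theorem~\ref{th:main}. In the notation of its proof, $h_\pm=bU_\pm$. Since $H=U_++U_-$, equation \eqref{eq:jump} holds at every point where $bU_+$ and $bU_-$ are defined. By (b1), the remaining set is null for both sides.

Suppose that $(v_+,v_-)$ satisfies \eqref{eq:jump} almost everywhere for one of the harmonic measures. Extend $v_\pm$ to $V_\pm\in\Wh$ by Theorem~\ref{th:reflection}. Then $H=V_++V_-$ by (b2), and so $V_\pm=U_\pm$ by Lemma~\ref{le:split}.
\end{proof}

\begin{remark}
Capacity enters only through Beurling's theorem on the disk. If one asks only for exceptional sets of harmonic measure zero from both sides, as in the well-posedness theorem of \cite{SS}, then Fatou's theorem can replace Beurling's throughout.
\end{remark}

\end{document}
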